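\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}
\newtheorem{lem}[df]{Lemma}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\boom}{\quad\rule{.9ex}{1.1ex}\par\medskip}
\newcommand{\gpd}{\rightrightarrows}
\let\phi=\varphi

\begin{document}

\title{{\bf A DIRECT PROOF OF THE DUALITY THEOREM FOR SYMPLECTIC DOUBLE
GROUPOIDS}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 53D17.
Secondary 22A22, 58H05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mackenzie's theorem that the two sides of a symplectic
double groupoid are dual Poisson groupoids and that its core is a symplectic
groupoid for the double base. The proof uses only the Hamiltonian vector fields
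of functions pulled back along source and target maps. It involves no cotangent
groupoids and needs no condition on the double source map. We also give a short
construction of the cotangent double groupoid, to which the theorem then applies.
\end{abstract}

A symplectic double groupoid $(S;H,V;P)$ contains three groupoids on the base
$P$: the sides $H$ and $V$, and the core $C$. Following an outline by
A.~Weinstein \cite[\S4.5]{W}, and the work of J.--H.~Lu and Weinstein on Poisson
groups \cite{LW}, K.~Mackenzie proved \cite[2.9]{M} that $H$ and $V$ are Poisson
groupoids with dual Lie bialgebroids, and that $C$ is a symplectic groupoid
realizing $P$. Our purpose is to prove this theorem directly from the definitions.

The proof in \cite{M} makes $T^*S$ into a double groupoid, computes its core, and
treats the Poisson tensor as a morphism of triple structures. To control the
brackets it uses a duality between ${\cal LA}$-groupoids and
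${\cal PVB}$-groupoids, which is established in the long final section of that
paper. H.~Bursztyn, A.~Cabrera and M.~del Hoyo \cite{BCH} reach the duality of
the sides by differentiating twice and identifying the resulting symplectic
double algebroid. S.~Ca\~nez \cite{Can} recovers the symplectic groupoid $C$ by
reduction, using Lagrangian bisections and canonical relations. R.~Mehta and
X.~Tang \cite{MT} describe the pairing of $AH$ with $AV$, and take its
nondegeneracy from \cite{M}.

The argument here rests on one observation. Let $f$ be a function on $H$ which
vanishes on $P$. Its pullback to $S$ along the source or the target vanishes on
$V$, and so has a Hamiltonian field which restricts to an invariant vector field
on $V$. Pulling back along the target gives the duality map $A^*H\to AV$, which
preserves brackets because $[X_F,X_{F'}]=X_{\{F,F'\}}$. Pulling back along the
source gives equations for $C$ whose matrix of Poisson brackets is invertible.

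In \S\ref{s:ord} we prove the three classical facts about Poisson groupoids which
we need. In \S\ref{s:pdg} we treat the sides of any Poisson double groupoid, and
in \S\ref{s:sdg} we treat the core and obtain the theorem (\ref{thm:main}). The
double source map, which in \cite{M} is a surjective submersion, is subject to no
condition in these sections. That its surjectivity is inessential, and can fail
for the doubles of \cite{LW}, was noted by L.~Stefanini \cite[\S1]{St}. The proof
is complete at the end of \S\ref{s:sdg}. In \S\ref{s:cot} we recover, as an
application, the results of \cite{M} on $T^*S$. The duality for
${\cal LA}$-groupoids is neither used nor reproved.

Several of the ingredients are old. Lemma~\ref{lem:basic} is due to Weinstein
\cite{W}, and the proof of \ref{prop:sides} is an instance of his coisotropic
calculus. The mechanism of \ref{lem:key} and \ref{thm:D} is that by which
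P.~Xu \cite{Xu} and A.~Cattaneo \cite{Cat} relate coisotropic and Lagrangian
subgroupoids to their bases. The curves used in \ref{prop:sub} are those which
give the characteristic leaves in \cite[\S4]{Can}, and the test applied to them
is Dirac's criterion for second class constraints \cite{D}. The conormal bundle
methods of \S\ref{s:cot} come from \cite{CDW}. Our contribution is to show that
these elementary means give the whole theorem.

\section{HAMILTONIAN FIELDS ON POISSON GROUPOIDS}
\label{s:ord}

Throughout, functions need only be defined locally. On a Poisson manifold we
write $X_f=\pi^\#(df)$, so that $X_f(f')=\{f,f'\}$ and
$[X_f,X_{f'}]=X_{\{f,f'\}}$. A submanifold $N$ is {\em coisotropic} if $\pi$
vanishes on its conormal bundle $(TN)^0$. Equivalently, the functions vanishing
on $N$ have Hamiltonian fields tangent to $N$; equivalently again, these functions
are closed under the bracket. In that case $(TN)^0$ is a Lie algebroid, with
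bracket and anchor determined by
\begin{equation}\label{eq:conormal}
[df,df']=d\{f,f'\},\qquad df\mapsto X_f|_N,\qquad\mbox{where } f|_N=f'|_N=0.
\end{equation}

Let $G\gpd M$ be a Lie groupoid with source $\alpha$ and target $\beta$, the
product $gh$ being defined when $\alpha g=\beta h$. We regard $M$ as a submanifold
of $G$. Right-invariant vector fields are understood to be tangent to the
$\alpha$-fibres, and left-invariant ones to the $\beta$-fibres. The Lie algebroid
$AG$ is $\ker T\alpha|_M$, with anchor $T\beta$ and the bracket of right-invariant
fields. A Poisson structure makes $G$ a {\em Poisson groupoid} if the graph
$\Gamma(G)=\{(g,h,gh)\}$ is coisotropic in $G\times G\times\overline G$, where
the bar reverses the sign of the bracket.

\begin{lem}\label{lem:basic}
Let $G\gpd M$ be a Poisson groupoid.
\begin{enumerate}
\item[{\rm (i)}] For any function $f$ on $M$, the field $X_{\beta^*f}$ is
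right-invariant and $X_{\alpha^*f}$ is left-invariant.
\item[{\rm (ii)}] There is a unique Poisson structure on $M$ for which $\beta$
is a Poisson map.
\item[{\rm (iii)}] $M$ is coisotropic in $G$.
\end{enumerate}
\end{lem}

\pf
(i) Put $X=X_{\beta^*f}$. The function $(g,h,k)\mapsto f(\beta g)-f(\beta k)$
vanishes on $\Gamma(G)$, so its Hamiltonian field $(X(g),0,X(k))$ is tangent to
$\Gamma(G)$. This says that $T\alpha(X(g))=0$ and $X(gh)=TR_h(X(g))$. For
$X_{\alpha^*f}$, use $f(\alpha h)-f(\alpha k)$.

(ii) By (i), $\{\beta^*f,\beta^*f'\}=X_{\beta^*f}(\beta^*f')$ is invariant under
right translations. It is therefore the pullback along $\beta$ of its restriction
to $M$.

(iii) For $m\in M$, the tangent space to $\Gamma(G)$ at $(m,m,m)$ is spanned by
the vectors $(\xi,T\alpha(\xi),\xi)$ and $(T\beta(\xi),\xi,\xi)$ with
$\xi\in T_mG$. So if $\phi,\psi$ are conormal to $M$ at $m$, then
$(\phi,\phi,-\phi)$ and $(\psi,\psi,-\psi)$ are conormal to $\Gamma(G)$. Hence
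$\pi(\phi,\psi)+\pi(\phi,\psi)-\pi(\phi,\psi)=0$.
\boom

We call the structure in (ii) the {\em induced} Poisson structure. By (iii) and
(\ref{eq:conormal}), the dual bundle $A^*G=(TM)^0$ is a Lie algebroid. The pair
$(AG,A^*G)$ is the {\em Lie bialgebroid} of $G$ \cite{MX}. A {\em morphism of Lie
bialgebroids} $(A,A^*)\to(B,B^*)$ over $M$ is a Lie algebroid morphism $A\to B$
whose transpose is also a Lie algebroid morphism. Write $\overline A$ for $A$
with the signs of its bracket and anchor reversed. Poisson groupoids $G$ and $G'$
on $M$ are {\em in duality} if $(A^*G,\overline{AG})$ is isomorphic to
$(AG',A^*G')$.

A symplectic form $\omega$ makes $G$ a {\em symplectic groupoid} if $\Gamma(G)$
is Lagrangian. Since $\dim\Gamma(G)=2\dim G-\dim M$, this means that
\begin{equation}\label{eq:mult}
\mu^*\omega={\rm pr}_1^*\omega+{\rm pr}_2^*\omega
\qquad\mbox{and}\qquad\dim G=2\dim M,
\end{equation}
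where $\mu$ is the multiplication. Pulling the first equation back along
$m\mapsto(m,m)$ shows that $\omega$ restricts to zero on $M$.

\section{THE SIDES OF A POISSON DOUBLE GROUPOID}
\label{s:pdg}

For us a {\em double Lie groupoid} $(S;H,V;P)$ consists of Lie groupoids
$H\gpd P$ and $V\gpd P$ and two Lie groupoid structures on $S$,
$$
\begin{array}{lll}
\mbox{vertical:}&\alpha_V,\beta_V\colon S\to H,&\mbox{with product } s\circ t,\\
\mbox{horizontal:}&\alpha_H,\beta_H\colon S\to V,&\mbox{with product } s\bullet t,
\end{array}
$$
the structure maps of either being morphisms for the other. The definition in
\cite{M} adds a condition on the map $(\alpha_V,\alpha_H)$, which we do not need
until \S\ref{s:cot}.

We regard $H$, $V$ and $P=H\cap V$ as submanifolds of $S$. Then $H\gpd P$ is a
subgroupoid of the horizontal structure, and $V\gpd P$ is a subgroupoid of the
vertical structure, so the sides need no separate notation. Each of
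$\alpha_V,\beta_V$ commutes with each of $\alpha_H,\beta_H$. In particular there
are surjective submersions $S\to P$ given by
$$
\alpha_2=\alpha_H\alpha_V=\alpha_V\alpha_H,\qquad
\beta_2=\beta_H\beta_V=\beta_V\beta_H .
$$

\begin{df}
A Poisson structure on $S$ makes it a {\em Poisson double groupoid} if
$S\gpd H$ and $S\gpd V$ are Poisson groupoids. A symplectic form makes it a
{\em symplectic double groupoid} if they are symplectic groupoids.
\end{df}

For the rest of this section $S$ is a Poisson double groupoid, and $H$ and $V$
have the induced Poisson structures. Every statement remains true with $H$ and
$V$ exchanged.

\begin{prop}\label{prop:sides}
The sides $H\gpd P$ and $V\gpd P$ are Poisson groupoids. They induce the same
Poisson structure on $P$, namely the one for which $\beta_2$ is a Poisson map.
\end{prop}

\pf
Consider the Poisson map
$\beta_V\times\beta_V\times\beta_V\colon S\times S\times\overline S\to
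H\times H\times\overline H$. It sends the graph of $\bullet$ into $\Gamma(H)$
because $\beta_V$ is a morphism, and onto $\Gamma(H)$ because $\beta_V$ is the
identity on $H$. So a function vanishes on $\Gamma(H)$ if and only if its
pullback vanishes on the graph of $\bullet$. That graph is coisotropic, so such
functions are closed under the bracket. Thus $H$, and likewise $V$, is a Poisson
groupoid. The surjection $\beta_2=\beta_H\beta_V=\beta_V\beta_H$ is a Poisson map
for both induced structures on $P$, and so these are equal.
\boom

\begin{lem}\label{lem:key}
Let $f$ be a function on $H$ which vanishes on $P$. Then $X_{\beta_V^*f}$ and
$X_{\alpha_V^*f}$ are tangent to $V$. Their restrictions are respectively
right-invariant and left-invariant on $V\gpd P$.
\end{lem}

\pf
Both pullbacks vanish on $V$, since $\alpha_V(V)=\beta_V(V)=P$, and $V$ is
coisotropic by \ref{lem:basic}(iii) for the horizontal structure. The invariance
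is \ref{lem:basic}(i) for the vertical structure, of which $V$ is a subgroupoid.
\boom

Every $\phi\in A^*_pH$ is $df(p)$ for such an $f$. The lemma therefore gives
vector bundle maps
\begin{equation}\label{eq:D}
D_V\colon A^*H\to AV,\quad\phi\mapsto\pi^\#(\beta_V^*\phi),\qquad
D_H\colon A^*V\to AH,\quad\psi\mapsto\pi^\#(\beta_H^*\psi),
\end{equation}
where covectors at $p\in P$ are pulled back to the same point $p$ of $S$.

\begin{thm}\label{thm:D}
The maps $D_V$ and $D_H$ are Lie algebroid morphisms, and $D_V^*=-D_H$. Thus
$D_V$ is a morphism of Lie bialgebroids $(A^*H,\overline{AH})\to(AV,A^*V)$.
\end{thm}

\pf
Let $f,f'$ be functions on $H$ vanishing on $P$. By \ref{lem:key}, the
right-invariant field on $V$ which extends the section $D_V(df)$ is
$X_{\beta_V^*f}|_V$. Since $\beta_V$ is a Poisson map,
$$
T\beta_V(X_{\beta_V^*f})=X_f,\qquad
[X_{\beta_V^*f},X_{\beta_V^*f'}]=X_{\beta_V^*\{f,f'\}}.
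$$
By (\ref{eq:conormal}), the first equation says that $D_V$ preserves anchors, and
the second that $[D_V(df),D_V(df')]=D_V[df,df']$. Sections of the form $df$
locally span $A^*H$, so by the Leibniz rule $D_V$ preserves all brackets. The
same holds for $D_H$.

Take $\phi\in A_p^*H$ and $\psi\in A_p^*V$. As $\beta_H$ is the identity on $V$
and $\beta_V$ is the identity on $H$,
$$
\langle\psi,D_V\phi\rangle
=\langle\beta_H^*\psi,\pi^\#(\beta_V^*\phi)\rangle
=-\langle\beta_V^*\phi,\pi^\#(\beta_H^*\psi)\rangle
=-\langle\phi,D_H\psi\rangle .
$$
So $D_V^*=-D_H$, which is a Lie algebroid morphism $A^*V\to\overline{AH}$.
\boom

\begin{ex}\rm
For a Poisson groupoid $G\gpd P$, let $S=G\times\overline G$ be vertically the
pair groupoid on $H=G$ and horizontally the product groupoid on $V=P\times P$.
Here $\beta_V$ is the first projection, so $D_V(df)=(X_f,0)$. Thus $D_V$ is the
anchor $A^*G\to TP$, in agreement with \cite[2.10]{M}.
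\end{ex}

\section{SYMPLECTIC DOUBLE GROUPOIDS AND THEIR CORES}
\label{s:sdg}

The {\em core} of a double groupoid is the set
$C=\alpha_V^{-1}(P)\cap\alpha_H^{-1}(P)$. On $C$ we have
$\alpha_V=\alpha_H=\alpha_2$. As R.~Brown and Mackenzie observed
\cite[\S2]{BM}, the interchange law makes $C$ a groupoid on $P$ with source
$\alpha_2$, target $\beta_2$ and product
\begin{equation}\label{eq:core}
c'\diamond c=(c'\bullet\beta_Vc)\circ c .
\end{equation}
The inverse of $c$ is $\iota_V(c)\bullet\iota_H(\beta_Vc)$, where $\iota_V$ and
$\iota_H$ are the two inversions of $S$. This much is pure algebra; the smoothness
will be proved below.

Now let $(S,\omega)$ be a symplectic double groupoid. By (\ref{eq:mult}), $H$ and
$V$ both have dimension $\frac12\dim S$, so $P$ has the same codimension $r$ in
each.

\begin{prop}\label{prop:sub}
The core is a symplectic submanifold of $S$, of dimension $2\dim P$.
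\end{prop}

\pf
Take $c\in C$ and put $p=\alpha_2(c)$. Near $p$, choose defining functions
$f_1,\dots,f_r$ for $P$ in $H$, and $g_1,\dots,g_r$ for $P$ in $V$, each family
having independent differentials. Near $c$ the core is the common zero set of
the functions
$$
F_i=\alpha_V^*f_i,\qquad G_j=\alpha_H^*g_j .
$$

By \ref{lem:key}, the vectors $Y_i=X_{F_i}(p)$ lie in $T_pV\cap\ker T\beta_V$,
which is a complement to $T_pP$ in $T_pV$. They are independent, because
$\alpha_V$ is a submersion and $\pi^\#$ is injective. Hence they are a basis of
this complement, and the matrix $B_{ij}=\langle dg_j,Y_i\rangle$ is invertible.

Let $v_t$ be a curve in $V$ with $v_0=p$, $\beta_V(v_t)=p$ and initial velocity
$Y_i$. By \ref{lem:basic}(i), $X_{F_i}(c)$ is the initial velocity of
$c\circ v_t$. Now
\begin{equation}\label{eq:curve}
\alpha_V(c\circ v_t)=\alpha_V(v_t)\in P,\qquad
\alpha_H(c\circ v_t)=p\circ v_t=v_t .
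\end{equation}
Therefore $\{F_i,F_j\}(c)=0$ and $\{F_i,G_j\}(c)=B_{ij}$. The matrix of brackets
of the $2r$ functions at $c$ thus has the form
$$
\begin{pmatrix}0&B\\-B^{\rm T}&*\end{pmatrix}
$$
and is invertible. It follows that their differentials are independent at $c$.
So $C$ is a submanifold of dimension $\dim S-2r=2\dim P$, and their Hamiltonian
vectors span the symplectic orthogonal of $T_cC$. By the invertibility again, no
nonzero combination of these vectors is tangent to $C$.
\boom

\begin{prop}\label{prop:core}
With the restriction of $\omega$, the core is a symplectic groupoid. The Poisson
structure which it induces on $P$ is that of {\em \ref{prop:sides}}.
\end{prop}

\pf
Let $u$ be a function on $P$ and put $U=\beta_2^*u$. Then $U$ is a pullback along
$\beta_V$ and also along $\beta_H$. By \ref{lem:basic}(i), $X_U$ is tangent to
the fibres of both $\alpha_V$ and $\alpha_H$. It therefore annihilates the $F_i$
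and $G_j$, and is tangent to $C$. So $X_U|_C$ is the Hamiltonian field of $U|_C$.
This has two consequences. First, for $U'=\beta_2^*u'$ we have
$$
\{U|_C,U'|_C\}=\{U,U'\}|_C=(\beta_2^*\{u,u'\})|_C,
$$
so the target $\beta_2\colon C\to P$ is a Poisson map. Secondly, if $du\neq0$ at
$\beta_2(c)$, then $X_U(c)\neq0$ and hence $d(U|_C)\neq0$ at $c$. So the target
is a submersion. Inversion is a smooth involution of $C$, so the source is a
submersion too. The product (\ref{eq:core}) is smooth, and thus $C$ is a Lie
groupoid.

Applying (\ref{eq:mult}) to each of the two products in (\ref{eq:core}), we find
that the pullback of $\omega$ along $\diamond$ is
$$
{\rm pr}_1^*\omega+(\beta_V\,{\rm pr}_2)^*\omega+{\rm pr}_2^*\omega .
$$
The middle term vanishes, since $\omega$ restricts to zero on $H$. As
$\dim C=2\dim P$, both conditions in (\ref{eq:mult}) hold for $C$.
\boom

We can now prove the theorem of \cite[2.9]{M}.

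\begin{thm}\label{thm:main}
In any symplectic double groupoid $(S;H,V;P)$, the sides are Poisson groupoids
and
$$
D_V\colon(A^*H,\overline{AH})\to(AV,A^*V)
$$
is an isomorphism of Lie bialgebroids, so that $H$ and $V$ are in duality. The
core $C\gpd P$ is a symplectic groupoid, and it realizes the Poisson structure
which $H$ and $V$ both induce on $P$.
\end{thm}

\pf
After \ref{prop:sides}, \ref{thm:D} and \ref{prop:core}, it remains to see that
$D_V$ is bijective. Both maps in (\ref{eq:D}) are injective, since $\beta_V$ and
$\beta_H$ are submersions and $\pi^\#$ is injective. Since $D_V^*=-D_H$, the map
$D_V$ is also surjective.
\boom

The structures in \ref{thm:main} are defined differently in \cite{M}, so we check
that they are the same. Nothing above depends on this comparison.

The base of a Poisson groupoid is there given the tensor $a_*a^*$, where $a$ and
$a_*$ are the two anchors. For a covector $\theta$ on the base,
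$a^*\theta=\beta^*\theta-\alpha^*\theta$. The vector
$a_*a^*\theta=\pi^\#(\beta^*\theta-\alpha^*\theta)$ is tangent to the base and so
is fixed by $T\beta$. By \ref{lem:basic}(i) it equals
$T\beta(\pi^\#(\beta^*\theta))$, which is our induced structure.

The map $D_V$ is there defined by $\phi\mapsto\pi^\#(\overline\phi)$, where
$\overline\phi$ is the core element of $A_H^*S=(TV)^0$ attached to
$\phi\in A_p^*H$. By \cite[(5)]{M}, $\overline\phi$ is zero on $T_pV$ and agrees
with $\beta_V^*\phi$ on the complement $\ker T\alpha_H$. Since $\beta_V^*\phi$ is
also zero on $T_pV$, we have $\overline\phi=\beta_V^*\phi$, as in (\ref{eq:D}).

Lastly, the Poisson tensor of $C$ is there defined by
$\sigma\mapsto\pi^\#(\Sigma)$, for a certain extension $\Sigma\in T^*_cS$ of
$\sigma\in T_c^*C$ with $\pi^\#(\Sigma)$ tangent to $C$. For any such extension,
$\pi^\#(\Sigma)$ is the vector which corresponds to $\sigma$ under $\omega|_C$.

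\section{APPLICATION TO COTANGENT BUNDLES}
\label{s:cot}

Theorem~\ref{thm:main} is applied in \cite{M} to the cotangent bundle of an
arbitrary double Lie groupoid. The verification that this bundle is a double
groupoid is omitted there. We give a short one, together with the computation of
the core.

We use the cotangent groupoid of \cite{CDW}. For any Lie groupoid $G\gpd M$, the
bundle $T^*G$ with its canonical form is a symplectic groupoid on $A^*G=(TM)^0$.
The product $\Phi\Psi$ is defined and equal to $\Theta$ precisely when
$(\Phi,\Psi,-\Theta)$ is conormal to $\Gamma(G)$; that is, when
\begin{equation}\label{eq:cot}
\langle\Theta,\xi\eta\rangle=\langle\Phi,\xi\rangle+\langle\Psi,\eta\rangle
\end{equation}
for all composable tangent vectors $\xi,\eta$ at the points concerned. The source
of $\Phi\in T_g^*G$ is the element of $(T_{\alpha g}M)^0$ which agrees with
$L_g^*\Phi$ on $\ker T\beta$. The inverse of $\Phi$ is $-\iota^*\Phi$, where
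$\iota$ is the inversion of $G$.

\begin{lem}\label{lem:conormal}
If $K$ is a Lie subgroupoid of $G$, then $(TK)^0$ is a subgroupoid of $T^*G$.
\end{lem}

\pf
The multiplication of $K$ is a submersion. So each vector tangent to $K$ at $gh$,
where $g,h\in K$, is a product of vectors tangent to $K$ at $g$ and $h$. By
(\ref{eq:cot}), $(TK)^0$ is closed under products. It is closed under inversion
because $\iota(K)=K$.
\boom

\begin{lem}\label{lem:graph}
Let a set $E$ have two groupoid structures $\circ$ and $\bullet$. If the graph of
$\bullet$ is a subgroupoid of $(E,\circ)^3$, then $E$ is a double groupoid.
\end{lem}

\pf
A map of groupoids which preserves products is a morphism, and so commutes with
sources and targets. By hypothesis $\alpha_V$, $\beta_V$ and $\iota_V$ preserve
the graph of $\bullet$, and so they are morphisms for $\bullet$. Suppose that
$x\bullet y$, $x'\bullet y'$, $x\circ x'$ and $y\circ y'$ are defined. Then
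$\alpha_V(x\bullet y)=\beta_V(x'\bullet y')$, and the hypothesis gives
$$
(x\bullet y)\circ(x'\bullet y')=(x\circ x')\bullet(y\circ y').
$$
So $\circ$ is a morphism for $\bullet$ as well, and in particular it commutes
with $\alpha_H$ and $\beta_H$.
\boom

Now let $(S;H,V;P)$ be a double Lie groupoid whose {\em double source map}
$(\alpha_V,\alpha_H)\colon S\to H\times_PV$ is a surjective submersion. Its core
$C$ is then a Lie groupoid \cite{BM}. Write $A_VS\to H$ and $A_HS\to V$ for the
two Lie algebroids of $S$. The next result is \cite[1.4, 1.5]{M}.

\begin{thm}\label{thm:cot}
The two cotangent groupoid structures make $(T^*S;A_V^*S,A_H^*S;A^*C)$ a
symplectic double groupoid. Its double source map is a surjective submersion, and
its core is isomorphic to $T^*C\gpd A^*C$ by restriction of covectors.
\end{thm}

\pf
The graph of $\bullet$ in $S^3$ is a vertical subgroupoid with base $\Gamma(H)$.
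Its source map is a submersion: given composable tangent vectors $X,Y$ of $H$,
lift $Y$ along $\alpha_V$ to $\eta$, and then lift $(X,T\beta_H(\eta))$ along the
double source map. So \ref{lem:conormal} applies. Since $\Theta\mapsto-\Theta$
is an automorphism of any cotangent groupoid, the graph of $\bullet$ in
$(T^*S)^3$ is a vertical subgroupoid. By \ref{lem:graph}, $T^*S$ is a double
groupoid.

Its sides are $(TH)^0=A_V^*S$ and $(TV)^0=A_H^*S$, and its double base is their
intersection. At $p\in P$ the maps $T\alpha_V$ and $T\alpha_H$ are commuting
projections onto $T_pH$ and $T_pV$, with common kernel $A_pC$. So
$T_pS=(T_pH+T_pV)\oplus A_pC$, and the double base is $A^*C$. The source
$\alpha_H\colon A_V^*S\to A^*C$ is a submersion, for we may lift a tangent vector
along $\alpha_H$ in $T^*S$ and then apply $T\alpha_V$ to the lift. Hence this
side, and likewise the other, is a Lie groupoid.

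The double source map of $T^*S$ is a vector bundle map over that of $S$. If
$A_VS$, $A_HS$ and $AC$ have ranks $m$, $n$ and $k$, its codomain has rank
$m+n-k$. Its kernel at $s$ is the annihilator of
$\ker T_s\beta_V+\ker T_s\beta_H$. The diffeomorphism $\iota_V\iota_H$ carries
the intersection of these two summands onto the kernel of
$T(\alpha_V,\alpha_H)$, which has dimension $k$. So the sum has dimension
$m+n-k$. The map is therefore onto on each fibre, and is a surjective submersion.

The core of $T^*S$ lies over $C$. For $c\in C$, let $W_c$ be spanned by the
initial velocities of the curves $c\circ v_t$ and $c\bullet h_t$, where $v_t$ and
$h_t$ start at $\alpha_2(c)$ and lie in the target fibres of $V$ and $H$. By the
description of the source in a cotangent groupoid, $\Sigma\in T_c^*S$ is in the
core exactly when it annihilates $W_c$. By (\ref{eq:curve}) and its horizontal
counterpart, $T_cS=T_cC\oplus W_c$. So restriction is a diffeomorphism from the
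core onto $T^*C$. For composable core elements $\Sigma',\Sigma$ and composable
$\xi',\xi\in TC$ at the same points, (\ref{eq:core}) and (\ref{eq:cot}) give
$$
\langle\Sigma'\diamond\Sigma,\xi'\diamond\xi\rangle
=\langle\Sigma',\xi'\rangle+\langle\beta_V\Sigma,T\beta_V(\xi)\rangle
+\langle\Sigma,\xi\rangle .
$$
The middle term vanishes because $\beta_V\Sigma\in(TH)^0$. So restriction
preserves products, and is an isomorphism.
\boom

The products on the sides are given by (\ref{eq:cot}) with $\xi,\eta$ taken in
$A_VS$ or in $A_HS$. The sides are therefore the duals of these
${\cal VB}$-groupoids in the sense of J.~Pradines \cite{P}, as they are in
\cite{M}. Applying \ref{thm:main} to $T^*S$, we recover \cite[2.12]{M}.

\begin{cor}
For $S$ as in {\em \ref{thm:cot}}, the structures induced from $T^*S$ make
$A_V^*S$ and $A_H^*S$ a dual pair of Poisson groupoids on the base $A^*C$.
\end{cor}

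\end{document}
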